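\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ob}{\operatorname{ob}}

\title{Syzygies of Symmetric Products and Hodge Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $k\geq 2$ and $p\geq 0$ we construct a smooth curve and a line bundle with property $(N_p)$ whose determinant line bundle on the $k$-th symmetric product is not normally generated. Thus the syzygy shifting conjecture is false for arbitrary line bundles, whatever shift is allowed. The curves are linear sections of sevenfolds. For the symmetric square we compute the failure exactly: the number of cubic generators of the section ring is the Hodge number $h^{1,5}$ of the sevenfold.
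\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A line bundle $L$ on a smooth curve $C$ gives a tautological bundle $L^{[k]}$ on the symmetric product $C_k$, with fibre $H^0(L|_D)$ at a divisor $D$. Its determinant
$$N_{k,L}:=\det L^{[k]}$$
defines the map which sends $k$ points to the Pl\"ucker coordinates of their span, and $N_{k,\omega_C}$ is the canonical bundle of $C_k$. These bundles are a basic tool in the study of syzygies of curves and their secant varieties, \cite{V}, \cite{EL15}, \cite{ENP}. This paper concerns their own syzygies.

For a very ample line bundle $L$ on a projective variety $Y$, set
$$b_{i,j}(Y,L):=\dim \operatorname{Tor}_i^{\Sym H^0(L)}\Big(\bigoplus_{q\geq 0}H^0(Y,L^q),\,\C\Big)_{i+j}.$$
One says that $L$ satisfies $(N_p)$ if $b_{i,j}(Y,L)=0$ for $i\leq p$ and $j\geq 2$. In particular, $(N_0)$ says that $L$ is \emph{normally generated}, i.e.\ that all the maps $\Sym^qH^0(L)\to H^0(L^q)$ are surjective.
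\smallskip

Fixing $k-1$ of the points gives a copy of $C$ inside $C_k$, embedded by an inner projection from those points. One therefore expects to lose $k-1$ steps of linear syzygies on passing from $C$ to $C_k$. The \emph{syzygy shifting conjecture}, which goes back to Sheridan \cite[Ch.\ 9]{S1}, predicts that nothing more is lost. For a curve of positive genus and an arbitrary line bundle it reads\footnote{Our attribution to \cite{S1} follows the introduction of \cite{NW}; we have not consulted the wording of the thesis. The displayed implication is the precise statement considered here. Rational curves are excluded because they satisfy $(N_p)$ for every $p$.}
\begin{equation}\label{shift}
\boxed{\;\; L \text{ satisfies } (N_{p+k-1})\quad\Longrightarrow\quad N_{k,L} \text{ satisfies } (N_p).\;\;}
\end{equation}

Together with Green's $(2g+1+p)$ theorem \cite{G1}, this would give $(N_p)$ for $N_{k,L}$ whenever $\deg L\geq 2g+k+p$. In genus zero that bound follows from Green's theorem on Veronese embeddings, \cite{G2}. Sheridan proved \eqref{shift} for $k=2$, $p=0$ and $L=\omega_C$, \cite{S2}. More recently, Niu--Wei proved that the line bundle on $C_k$ obtained by descending $L^{\boxtimes k}$ satisfies $(N_p)$ for $k\geq2$, $g\geq 1$ and $\deg L\geq (k+1)g+p$, \cite{NW}.
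\smallskip

Our main result is that \eqref{shift} fails for every $k\geq 2$, already for $p=0$, and that no larger shift repairs it.

\begin{thm}\label{main}
Let $k\geq 2$, $p\geq 0$ and $n\geq 1$. There exist a smooth connected projective curve $C$ of positive genus and a very ample line bundle $L$ on $C$ satisfying $(N_p)$, such that the cokernel of
$$\Sym^3H^0(C_k,N_{k,L})\longrightarrow H^0(C_k,N_{k,L}^{3})$$
has dimension at least $n$. In particular, $N_{k,L}$ is not normally generated.
\end{thm}

In these examples $L$ can be taken $k$-very ample. Then $N_{k,L}$ is very ample, \cite{CG}, and we obtain embeddings of $C_k$ which are not projectively normal.

The curves are cut out on a variety of dimension seven, and the missing sections come from its Hodge theory. For symmetric squares the relationship is exact.

\begin{thm}\label{square}
Let $X$ be a smooth projective sevenfold with $H^i(X,\OO_X)=0$ for $1\leq i\leq 6$, and let $A$ be ample on $X$. For all sufficiently large $d$, and every smooth curve $C\subseteq X$ cut out by six sections of $L=A^d$, we have
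$$b_{0,2}(C_2,N_{2,L})=0,\qquad b_{0,3}(C_2,N_{2,L})=\dim H^5(X,\Omega_X).$$
\end{thm}

For instance, if $X$ is the blow-up of $\PP^7$ along a smooth sextic fourfold $Z\subseteq\PP^5$, then the section ring of $N_{2,L}$ has exactly one minimal generator of degree three. On the other hand, $L|_C$ satisfies $(N_p)$ for any prescribed $p$ once $d$ is large.
\smallskip

Our line bundles are very special, as $\omega_C\simeq(\omega_X\otimes L^6)|_C$. The restrictions of \eqref{shift} to canonical bundles and to bundles of degree at least $2g+k+p$ are \emph{not} decided by this paper. Theorem \ref{main} shows that a proof in either case must use more about $L$ than property $(N_{p+k-1})$.

\subsection{Method of Proof}
A section of $N^3_{k,L}$ is an alternating tensor on $C^k$ which vanishes to order three along the diagonals. If it is a cubic polynomial in sections of $N_{k,L}$, then it extends to $X^k$ with the same order of vanishing. We show that there is an obstruction to such an extension.

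Take $k=2$, and extend the tensor to $X\times X$. Its first derivative along the diagonal is a twisted one-form on $X$, which can be arranged to vanish on $C$. It has weight $3+3=6$, which is also the codimension of $C$. The Koszul complex of $C$ therefore turns it into a class in $H^5(X,\Omega_X)$. The main point, Proposition \ref{key}, is that this class does not depend on the extension. Every class occurs, by Serre vanishing.

For larger $k$ we must also impose vanishing along the other diagonals. We do so by multiplying by a Vandermonde factor, which forces us to start from a negative twist of $\Omega_X$. We choose $X$ so that every class in $H^5(X,\Omega_X)$ comes from such a twist.

The derivative along the diagonal is Wahl's Gaussian map \cite{W1}, and the obstruction is a torsion differential on the cone over $C$, of the kind studied in \cite{W2}. The passage from intermediate cohomology to Koszul homology in Lemma \ref{koszul} is a standard one; compare \cite{G2} and \cite{SV}.

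\section{Preliminaries}\label{prelim}

We work over $\C$. A section $s$ of $P^{\boxtimes k}$ on $Y^k$ is written $s(x_1,\ldots,x_k)$. It is \emph{alternating} if permuting the variables by $\sigma$ multiplies it by $\sgn(\sigma)$; for $k=2$ we also say \emph{skew}. We write $\Delta_{ij}$ for the diagonal $x_i=x_j$.

\subsection{Sections on symmetric products}
The following description is well known, cf.\ \cite[\S 3]{ENP}.

\begin{lem}\label{sections}
Let $L$ be a line bundle on a smooth projective curve $C$ and let $q\geq1$. Then $H^0(C_k,N_{k,L}^q)$ is the space of sections of $(L^q)^{\boxtimes k}$ on $C^k$ which transform by $\sgn^q$ and vanish to order at least $q$ along every $\Delta_{ij}$. This identification respects products. In particular,
$$H^0(C_k,N_{k,L})=\bigwedge^kH^0(C,L).$$
\end{lem}
\begin{proof}
Let $\rho:C^k\to C_k$ be the quotient map. The evaluation map $\rho^*L^{[k]}\to\bigoplus_i pr_i^*L$ commutes with permutations. Its determinant is locally a Vandermonde determinant, with divisor $\sum_{i<j}\Delta_{ij}$. Hence $\rho^*N_{k,L}\simeq L^{\boxtimes k}(-\sum_{i<j}\Delta_{ij})$, where the natural action on the right is twisted by $\sgn$. Now take $q$-th powers and invariant sections.
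\end{proof}

\subsection{The Gaussian map}
Let $X$ be smooth and projective, with diagonal $\Delta\subseteq X\times X$. For line bundles $P,Q$ on $X$, the isomorphism $\cI_\Delta/\cI_\Delta^2\simeq\Omega_X$ defines
$$\gamma: H^0(X\times X,\cI_\Delta\otimes (P\boxtimes Q))\longrightarrow H^0(X,\Omega_X\otimes P\otimes Q).$$
In local trivializations, $\gamma(s)$ is the derivative of $s(x,y)$ with respect to $y$, evaluated at $y=x$. It is compatible with restriction to smooth subvarieties. We use the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item We have $\gamma(fs)=f|_\Delta\cdot\gamma(s)$ for any section $f$ of a line bundle $P'\boxtimes Q'$. Moreover $\gamma(s)=0$ if and only if $s$ lies in $\cI_\Delta^2$.
\item Exchanging the factors acts on $\cI^m_\Delta/\cI_\Delta^{m+1}\simeq\Sym^m\Omega_X$ by $(-1)^m$. Thus $\gamma(s(y,x))=-\gamma(s(x,y))$. A symmetric section in $\cI_\Delta$ lies in $\cI_\Delta^2$, and a skew section in $\cI^2_\Delta$ lies in $\cI_\Delta^3$.
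\item If $H^1(\cI_\Delta^2\otimes(P\boxtimes Q))=0$, then $\gamma$ is surjective. If also $P=Q$, then it is surjective on skew sections, by (G2).
\end{enumerate}

\subsection{Syzygies of high powers}
We need one result from the literature.

\begin{thm}[Ein--Lazarsfeld, \cite{EL93}]\label{EL}
Let $X$ be smooth and projective, $H$ very ample and $D$ nef. Then $\omega_X\otimes H^m\otimes D$ satisfies $(N_p)$ for $m\geq \dim X+2+p$.
\end{thm}

Consequently, if $A$ is ample and $p$ is fixed, then $A^d$ satisfies $(N_p)$ for all $d\gg0$.

\section{Curve Sections of a Sevenfold}\label{curves}

Throughout this section, $X$ is a smooth projective variety of dimension seven with $H^i(X,\OO_X)=0$ for $1\leq i\leq 6$.

\begin{defin}
A very ample line bundle $L$ on $X$ is \textbf{admissible} if it is normally generated and
\begin{enumerate}
\item $H^i(X,L^t)=0$ for $1\leq i\leq 6$ and all $t\in\mathbb{Z}$,
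\item $H^i(X,\Omega_X\otimes L^t)=0$ for $i>0$ and $1\leq t\leq 5$.
\end{enumerate}
\end{defin}

All sufficiently high powers of an ample line bundle are admissible, by Theorem \ref{EL} and the vanishing theorems of Serre and Kodaira.

Fix an admissible $L$, and set $R_t:=H^0(X,L^t)$ and $R:=\bigoplus_t R_t$. Let $w_1,\ldots,w_6\in R_1$ be sections whose common zero scheme is a smooth curve $C$, and let $W$ be their span. Such sections exist by Bertini's theorem. The differentials $dw_i$ are well-defined sections of $(\Omega_X\otimes L)|_C$, and they form a frame of the twisted conormal bundle of $C$.

The next lemma is a case of Green's Lefschetz theorem, \cite{G1}.

\begin{lem}\label{lefschetz}
The curve $C$ is connected, and $H^0(C,L^t)=R_t/WR_{t-1}$ for all $t$. Further, $b_{i,j}(C,L)=b_{i,j}(X,L)$ for all $i,j$.
\end{lem}
\begin{proof}
By condition (1), $R$ is Cohen--Macaulay of dimension eight. As $R/WR$ has dimension two, the $w_i$ form a regular sequence and $R/WR$ has depth two. It is therefore the full section ring of $(C,L)$. Its degree zero part is $\C$, so $C$ is connected. Finally, a minimal free resolution of $R$ over $\Sym R_1$ remains exact and minimal modulo $W$.
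\end{proof}

\subsection{The obstruction class}

\begin{lem}\label{koszul}
Let $G$ be a vector bundle on $X$ with $H^i(G\otimes L^t)=0$ for $i>0$ and $1\leq t\leq 5$. There is an exact sequence
$$W\otimes H^0(G\otimes L^5)\longrightarrow H^0(G\otimes\cI_C\otimes L^6)\xrightarrow{\ \partial_G\ }H^5(X,G)\longrightarrow 0,$$
which is natural for morphisms between such bundles.
\end{lem}
\begin{proof}
Tensor the Koszul resolution of $\cI_C$ with $G\otimes L^6$, and trivialize $\bigwedge^6W$ by $w_1\wedge\cdots\wedge w_6$. We get an exact complex
$$0\to G\to F_5\to\cdots\to F_1\to G\otimes\cI_C\otimes L^6\to 0,\qquad F_j:=\bigwedge^jW\otimes G\otimes L^{6-j}.$$
Let $Z_j\subseteq F_j$ be the kernel of the differential, so that $Z_5=G$. The bundles $F_1,\ldots,F_5$ have no higher cohomology. Hence the connecting maps identify the cokernel in question with
$$H^1(Z_1)\simeq H^2(Z_2)\simeq\cdots\simeq H^5(Z_5)=H^5(G).$$
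Each step is natural in $G$.
\end{proof}

\begin{defin}
Let $T$ be the space of skew sections $s$ of $L^3\boxtimes L^3$ on $X\times X$ such that $\gamma(s)$ lies in $H^0(\Omega_X\otimes \cI_C\otimes L^6)$. The \textbf{obstruction class} of $s\in T$ is
$$\ob(s):=\partial_{\Omega_X}(\gamma(s))\in H^5(X,\Omega_X).$$
\end{defin}

\subsection{Independence of the extension}
For $w\in W$ and $t\in R_2\otimes R_3$, define a skew section of $L^3\boxtimes L^3$ by
$$\langle w,t\rangle(x,y):=w(x)\,t(x,y)-w(y)\,t(y,x).$$
It vanishes on $C\times C$. Differentiating in $y$, and using (G1) and (G2) for the second formula, we find
\begin{align}
\gamma\langle w,t\rangle\big|_C&=-\,t|_\Delta\cdot dw\quad\text{in } H^0\big((\Omega_X\otimes L^6)|_C\big),\label{conormal}\\
\gamma\langle w,t\rangle&=2\,w\cdot\gamma(t)\qquad\text{if } t|_\Delta=0.\label{double}
\end{align}

\begin{prop}\label{key}
If $s\in T$ vanishes on $C\times C$, then $\ob(s)=0$.
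\end{prop}
\begin{proof}
By Lemma \ref{koszul}, we must show that $\gamma(s)$ lies in $W\cdot H^0(\Omega_X\otimes L^5)$.

By Lemma \ref{lefschetz}, $s$ is in the kernel of $\bigwedge^2R_3\to\bigwedge^2(R_3/WR_2)$. So we may write
$$s=\sum_i\langle w_i,t_i\rangle,\qquad t_i\in R_2\otimes R_3.$$
Put $u_i:=t_i|_\Delta\in R_5$. Since $s\in T$, formula \eqref{conormal} gives $\sum_i u_i\,dw_i=0$ along $C$. The $dw_i$ are pointwise independent, so each $u_i$ vanishes on $C$. Thus $u_i=\sum_jw_jr_{ij}$ with $r_{ij}\in R_4$, again by Lemma \ref{lefschetz}.

As $L$ is normally generated, there are symmetric tensors $t_{ij}\in R_2\otimes R_2$ with $t_{ij}|_\Delta=r_{ij}$. The sections
$$t_i'(x,y):=t_i(x,y)-\sum_jw_j(y)\,t_{ij}(x,y)$$
vanish on $\Delta$, and
$$s=\sum_i\langle w_i,t_i'\rangle+\sum_{i,j}\big(w_i(x)w_j(y)-w_j(x)w_i(y)\big)\,t_{ij}(x,y).$$
For $a,b\in R_1$, write $[a,b]:=a\,db-b\,da\in H^0(\Omega_X\otimes L^2)$. Then \eqref{double} and (G1) give
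$$\gamma(s)=2\sum_iw_i\,\gamma(t_i')+\sum_{i,j}r_{ij}\,[w_i,w_j].$$
The first sum has the required form. For the second, each $r_{ij}$ is a sum of products $rv$ with $r\in R_3$ and $v\in R_1$, and
$$rv\,[w_i,w_j]=w_i\cdot r[v,w_j]-w_j\cdot r[v,w_i]. \qedhere$$
\end{proof}

For an alternating section $s$ on $X^k$ and points $z=(z_3,\ldots,z_k)$ of $C$, set
$$s_z(x,y):=s(x,y,z_3,\ldots,z_k).$$
Here we fix trivializations of the fibres of all line bundles at the points $z_j$. If $k=2$, then $s_z=s$.

\begin{cor}\label{criterion}
Let $s$ be an alternating section of $(L^3)^{\boxtimes k}$ on $X^k$ whose restriction to $C^k$ lies in the image of $\Sym^3H^0(C_k,N_{k,L})$. If $s_z\in T$, then $\ob(s_z)=0$.
\end{cor}
\begin{proof}
By Lemmas \ref{sections} and \ref{lefschetz}, every section of $N_{k,L}$ extends to an alternating section of $L^{\boxtimes k}$ on $X^k$. Hence $s$ agrees on $C^k$ with a sum $f$ of products of three such sections. Then $f_z$ is skew and lies in $\cI_\Delta^3$, so $\gamma(f_z)=0$. Thus $s_z-f_z$ belongs to $T$ and has the same obstruction class as $s_z$. It vanishes on $C\times C$, so Proposition \ref{key} applies.
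\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The sevenfold}
Choose $e\geq 6$ with $\binom{e-1}{5}\geq n$. Let $Z\subseteq\PP^5\subseteq\PP^7$ be a smooth hypersurface of degree $e$ in a linear subspace, so that
$$h^4(Z,\OO_Z)=h^0(Z,\OO_Z(e-6))=\binom{e-1}{5}.$$
Let $\pi:X\to\PP^7$ be the blow-up along $Z$, and set $B:=\pi^*\OO_{\PP^7}(1)$. We have $H^i(X,\OO_X)=0$ for $i>0$, so Section \ref{curves} applies to $X$.

\begin{lem}\label{blowup}
We have $H^5(X,\Omega_X)\simeq H^4(Z,\OO_Z)$. If $\psi$ is a form of degree $m$ on $\PP^7$ which does not vanish identically on $Z$, then
$$\psi: H^5(X,\Omega_X\otimes B^{-m})\longrightarrow H^5(X,\Omega_X)$$
is surjective.
\end{lem}
\begin{proof}
Let $E$ be the exceptional divisor, a $\PP^2$-bundle over $Z$. There is an exact sequence
$$0\longrightarrow\pi^*\Omega_{\PP^7}\longrightarrow\Omega_X\longrightarrow\Omega_{E/Z}\longrightarrow 0.$$
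For every $t$ and $i=5,6$ we have $H^i(X,\pi^*\Omega_{\PP^7}\otimes B^t)=H^i(\PP^7,\Omega_{\PP^7}(t))=0$. The only nonzero direct image of $\Omega_{E/Z}$ on $Z$ is $R^1\simeq\OO_Z$. Hence
$$H^5(X,\Omega_X\otimes B^t)\simeq H^5(E,\Omega_{E/Z}\otimes B^t)\simeq H^4(Z,\OO_Z(t)),$$
compatibly with multiplication by forms. The injection $\psi:\OO_Z(-m)\to\OO_Z$ has cokernel supported in dimension at most three, so it is surjective on $H^4$.
\end{proof}

\subsection{The choices}\label{choices}
Set $c:=3(k-2)$ and $G:=\Omega_X\otimes B^{-2c}$. Fix an ample line bundle $A$ on $X$, and put
$$L:=A^d,\qquad P:=L^3\otimes B^{-c}.$$
Note that $\Omega_X\otimes P^2=G\otimes L^6$. By Theorem \ref{EL} and Serre's theorems, the following hold for $d\gg0$:
\begin{enumerate}[label=(\alph*)]
\item $L$ is admissible and satisfies $(N_p)$;
\item $H^i(G\otimes L^t)=0$ for $i>0$ and $1\leq t\leq 5$;
\item $H^1(X\times X,\cI_\Delta^2\otimes(P\boxtimes P))=0$;
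\item $L^3\otimes B^{-c-3}$ is globally generated;
\item $\omega_X\otimes L^6$ is ample.
\end{enumerate}
Let $C$ be a smooth curve cut out by six sections of $L$. By Lemma \ref{lefschetz}, $C$ is connected and $L|_C$ satisfies $(N_p)$. It has positive genus by (e) and adjunction.

Since $B\cdot C=B\cdot L^6>0$, the image $\pi(C)$ is a curve. Choose general linear forms $\ell_0,\ell_1$ on $\PP^7$, so that $\ell_0/\ell_1$ is nonconstant on both $\pi(C)$ and $Z$. Define a skew section of $B\boxtimes B$ by
$$\varphi(x,y):=\ell_0(x)\ell_1(y)-\ell_1(x)\ell_0(y).$$
Choose points $z_3,\ldots,z_k\in C$ at which $\ell_1\neq0$ and $\ell_0/\ell_1$ takes distinct values. Then $\varphi(z_i,z_j)\neq 0$ for $i\neq j$, and
$$\psi(x):=\prod_{j=3}^k\varphi(x,z_j)^6$$
is a form of degree $2c$ which does not vanish identically on $Z$. By (d), we may also choose $u\in H^0(L^3\otimes B^{-c-3})$ which is nonzero at every $z_j$. For $k=2$, all products over $j\geq 3$ are empty.

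\subsection{Construction of the sections}
Let $U$ be the space of skew sections $a$ of $P\boxtimes P$ such that $\gamma(a)$ lies in $H^0(G\otimes\cI_C\otimes L^6)$. To $a\in U$ we attach
$$\widetilde a(x_1,\ldots,x_k):=a(x_1,x_2)\cdot\prod_{\substack{i<j\\ (i,j)\neq(1,2)}}\varphi(x_i,x_j)^3\cdot\prod_{j=3}^ku(x_j).$$
The middle factor has degree $c$ in each of $x_1,x_2$, and degree $c+3$ in each other variable. So $\widetilde a$ is a section of $(L^3)^{\boxtimes k}$. It transforms by the sign character under $\mathfrak{S}_2\times\mathfrak{S}_{k-2}$. Summing over representatives of the cosets of this subgroup, we get an alternating section
$$s(a):=\sum_{\sigma\in\mathfrak{S}_k/(\mathfrak{S}_2\times\mathfrak{S}_{k-2})}\sgn(\sigma)\,\widetilde a(x_{\sigma(1)},\ldots,x_{\sigma(k)}),$$
which depends linearly on $a$.

\begin{prop}\label{construction}
Let $a\in U$.
\begin{enumerate}
\item The restriction of $s(a)$ to $C^k$ belongs to $H^0(C_k,N_{k,L}^3)$.
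\item We have $s(a)_z\in T$ and
$$\ob(s(a)_z)=\lambda\,\psi\cdot\partial_G(\gamma(a)),$$
where $\lambda$ is a nonzero constant independent of $a$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Since $\gamma(a)$ vanishes on $C$, the section $a|_{C\times C}$ vanishes to order two along the diagonal. It is skew, so it vanishes to order three, by (G2). Hence $\widetilde a|_{C^k}$ vanishes to order at least three along $\Delta_{12}$. The factors $\varphi(x_i,x_j)^3$ give the same order along the other diagonals. This property is preserved by permutations, and Lemma \ref{sections} gives the claim.

(2) A term of $s(a)$ with $\{\sigma(1),\sigma(2)\}\neq\{1,2\}$ is divisible by $\varphi(x_1,x_2)^3$. Such a term contributes nothing to $\gamma(s(a)_z)$. The one remaining term is $\widetilde a$, and (G1) gives
$$\gamma(s(a)_z)=\lambda\,\psi\,\gamma(a),\qquad\lambda:=\prod_{3\leq i<j}\varphi(z_i,z_j)^3\prod_{j\geq3}u(z_j)\neq0.$$
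This vanishes on $C$, so $s(a)_z\in T$. The formula follows from the naturality of Lemma \ref{koszul}, applied to $\psi:G\to\Omega_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(C,L)$ as in \S\ref{choices}, and consider the composition
$$U\xrightarrow{\ \gamma\ }H^0(G\otimes\cI_C\otimes L^6)\xrightarrow{\ \partial_G\ }H^5(X,G)\xrightarrow{\ \psi\ }H^5(X,\Omega_X).$$
The first map is surjective by (c) and (G3). The second is surjective by (b) and Lemma \ref{koszul}, and the third by Lemma \ref{blowup}.

Let $U_0\subseteq U$ consist of those $a$ for which $s(a)|_{C^k}$ lies in the image of $\Sym^3H^0(N_{k,L})$. By Proposition \ref{construction}(1), the quotient $U/U_0$ embeds in the cokernel of
$$\Sym^3H^0(N_{k,L})\to H^0(N^3_{k,L}).$$
By Corollary \ref{criterion} and Proposition \ref{construction}(2), the composition above vanishes on $U_0$. The cokernel therefore has dimension at least
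$$\dim U/U_0\geq h^5(X,\Omega_X)=\binom{e-1}{5}\geq n. \qedhere$$
\end{proof}

\section{The Case of the Symmetric Square}

We now let $X$ and $A$ be as in Theorem \ref{square}, and show that for $k=2$ the obstruction class accounts for the whole cokernel. The first step is that no obstruction arises on $X$ itself.

\begin{lem}\label{ambient}
Let $q\in\{2,3\}$ and $L=A^d$ with $d\gg0$. Every section of $\cI_\Delta^q\otimes(L^q\boxtimes L^q)$ which transforms by $\sgn^q$ is a sum of products of $q$ skew sections of $L\boxtimes L$.
\end{lem}
\begin{proof}
Let $\rho:X\times X\to Y$ be the quotient by $\mathfrak{S}_2$. The bundle $A\boxtimes A$ descends to an ample line bundle $A_Y$. Let $\cJ_m$ be the subsheaf of $\rho_*\cI_\Delta^m$ on which $\mathfrak{S}_2$ acts by $\sgn^m$. We must show that
$$H^0(\cJ_1\otimes A_Y^d)^{\otimes q}\longrightarrow H^0(\cJ_q\otimes A_Y^{qd})$$
is surjective.

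We first check that $\cJ_1^{\otimes q}\to\cJ_q$ is surjective. The variety $Y$ is covered by the symmetric squares of affine open subsets of $X$. Over such a set, $\cI_\Delta$ is generated by the skew functions $f(x)-f(y)$. A section of $\cJ_q$ is thus a combination of products of $q$ skew functions. After averaging over $\mathfrak{S}_2$, the coefficients may be taken symmetric, as required.

Let $\delta:Y\to Y^q$ be the diagonal. We obtain a surjection $\cJ_1^{\boxtimes q}\to\delta_*\cJ_q$ of sheaves on $Y^q$. By Serre vanishing, it is surjective on global sections after twisting by $(A_Y^d)^{\boxtimes q}$ with $d\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
Choose $d$ so large that $L$ is admissible, Lemma \ref{ambient} holds, and
$$H^1(\cI_\Delta^2\otimes(L^2\boxtimes L^3))=H^1(\cI_\Delta^2\otimes(L^3\boxtimes L^3))=0.$$
These conditions do not involve $C$. We keep the notation of Section \ref{curves}, and set $\Gamma_q:=H^0(C_2,N_{2,L}^q)$.
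\smallskip

\emph{Step 1: the map $\Sym^2\Gamma_1\to\Gamma_2$ is surjective.} Extend a given element of $\Gamma_2$ to a symmetric tensor $s\in R_2\otimes R_2$. Then $s|_\Delta$ vanishes on $C$, so it lies in $WR_3=WR_1\cdot R_2$. Subtract from $s$ a suitable sum of tensors $wv\otimes r+r\otimes wv$, with $w\in W$, $v\in R_1$ and $r\in R_2$. This leaves $s|_{C\times C}$ unchanged and makes $s$ vanish on $\Delta$. By (G2), $s$ now lies in $\cI_\Delta^2$, and Lemma \ref{ambient} applies.
\smallskip

\emph{Step 2: restriction maps $T$ onto $\Gamma_3$.} Elements of $T$ restrict to elements of $\Gamma_3$, by (G1), (G2) and Lemma \ref{sections}. Conversely, extend a given element of $\Gamma_3$ to a skew tensor $s\in R_3\otimes R_3$. The image of $\gamma(s)$ in $H^0(\Omega_C\otimes L^6)$ is zero, so
$$\gamma(s)|_C=\sum_iu_i\,dw_i,\qquad u_i\in H^0(C,L^5).$$
By Lemma \ref{lefschetz} and normal generation, there are $t_i\in R_2\otimes R_3$ such that $t_i|_\Delta$ restricts to $u_i$ on $C$. By \eqref{conormal}, the section $s+\sum_i\langle w_i,t_i\rangle$ lies in $T$. It has the same restriction to $C\times C$ as $s$.
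\smallskip

\emph{Step 3: the cokernel in degree three.} By Step 2 and Proposition \ref{key}, the obstruction class descends to a linear map
$$\Gamma_3\longrightarrow H^5(X,\Omega_X).$$
It is surjective by (G3) and Lemma \ref{koszul}. It vanishes on the image of $\Sym^3\Gamma_1$ by Corollary \ref{criterion}.

Conversely, let $s\in T$ with $\ob(s)=0$. By Lemma \ref{koszul}, we have $\gamma(s)=\sum_iw_i\beta_i$ with $\beta_i\in H^0(\Omega_X\otimes L^5)$. By (G3), choose $t_i\in R_2\otimes R_3$ vanishing on $\Delta$ with $2\gamma(t_i)=\beta_i$. By \eqref{double}, the skew section
$$s':=s-\sum_i\langle w_i,t_i\rangle$$
has $\gamma(s')=0$, so it lies in $\cI^3_\Delta$. By Lemma \ref{ambient}, it is a sum of products of three skew sections of $L\boxtimes L$. As $s$ and $s'$ agree on $C\times C$, the restriction of $s$ lies in the image of $\Sym^3\Gamma_1$.
\smallskip

Step 1 says that $b_{0,2}(C_2,N_{2,L})=0$. It also shows that $\Gamma_1\cdot\Gamma_2$ is the image of $\Sym^3\Gamma_1$. Step 3 then gives
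$$\Gamma_3/(\Gamma_1\cdot\Gamma_2)\simeq H^5(X,\Omega_X),$$
and the left hand side has dimension $b_{0,3}(C_2,N_{2,L})$.
\end{proof}

\end{document}
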